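# The Optimal Metric Distortion of Line-up Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a line-up election, several positions must be filled with distinct candidates from a shared pool. In the metric model of Jerrett, Han, and Anshelevich, a voter's cost for a candidate in a position is her distance to the candidate plus the candidate's distance to the position, and she reports only one ranking per position. The best distortion achievable in this model was known to lie between $3$ and $7$, and it was open whether randomization helps. We settle both questions. We first give a deterministic rule with distortion $3$ for all numbers of voters, candidates, and positions. The rule runs a veto election for each position on a common random menu of candidates, which is chosen by a fixed-point argument so that the winners can be distinct. Secondly, we show that every randomized rule has distortion at least $3-\frac{2}{\ell}$ for $\ell$ positions. In contrast to single-winner elections, the optimal distortion is therefore $3$ with or without randomization. Finally, we determine the exact distortion of two polynomial-time rules. Filling the positions one by one with Plurality Veto has distortion $4$. When the rankings come from the positions instead of the voters, serial dictatorship has distortion $\frac{37}{11}$, which improves the previous bound of $5$.

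## 1 Introduction

Many elections fill several offices at once. A club appoints a chair and a treasurer, a party forms a cabinet, and a team assigns players to roles. The same person may be suitable for several of these offices but can hold only one, so the elections cannot be run independently. Boehmer et al. (2020) formalized such decisions as *line-up elections*.

A standard measure for the quality of a voting rule is its *metric distortion* (Anshelevich et al., 2018). Voters and candidates are points in an unknown metric space, and the rule sees only the rankings induced by the distances. Its distortion is the worst-case ratio between the social cost of its outcome and the optimal social cost. Jerrett et al. (2025) extended this framework to line-up elections by also placing the positions in the metric space. If candidate $c$ holds position $p$, voter $v$ incurs the cost $d(v,c)+d(c,p)$, which reflects both her agreement with $c$ and the fitness of $c$ for $p$. Every voter ranks the candidates for every position according to this cost.

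For a single position, the optimal deterministic distortion is $3$. With several positions there is a second source of error, because a position may take a candidate who is needed elsewhere. Jerrett et al. showed that filling the positions one after another achieves distortion $7$, whereas their lower bound is $3$. They asked whether better rules exist and whether randomized rules can do much better than deterministic ones.

**Our Contribution.** We answer both questions and obtain three results.

Firstly, we introduce *menu veto rules* and prove that they have distortion $3$. Such a rule fixes a probability distribution over sets of candidates, called menus. For each position, every voter nominates her favorite candidate on the random menu, and the position goes to a candidate who withstands the voters' vetoes against these nominations. Leaving a candidate off some menus lowers the demand for this candidate, much like raising a price. We show that some distribution allows all positions to have distinct winners while every unelected candidate is on every menu. The guarantee of $3$ then follows from a cancellation. We compare the outcome with an optimal line-up along alternating paths. The average distance from the voters to the menu enters the bound for the last position of a path with a positive sign, and the bound for the first position with a negative sign.

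Secondly, we show that every randomized rule has distortion at least $3-\frac{2}{\ell}$ for $\ell$ positions, even with one voter on a line. Hence, menu veto rules are optimal also among randomized rules when the number of positions is unbounded.

Finally, we study serial rules, because we can compute menu veto rules in polynomial time only when $\ell$ is fixed. We prove that the iterative rule of Jerrett et al. has distortion exactly $4$ when it uses Plurality Veto. We also consider their second model, in which each position ranks the candidates by fitness and nothing is known about the voters. There, serial dictatorship has distortion exactly $\frac{37}{11}\approx 3.364$.

**Related Work.** Table 1 compares our results with those of Jerrett et al. (2025), which are the closest earlier work and, to our knowledge, the best previous bounds.

| Input | Rules | Previous LB | Previous UB | LB | UB |
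|---|---|---|---|---|---|
| Voter rankings | deterministic | $3$ | $7$ | $3$ | $\mathbf{3}$ |
| Voter rankings | randomized | – | $7$ | $\mathbf{3}$ | $\mathbf{3}$ |
| Voter rankings | deterministic, polynomial time | $3$ | $7$ | $3$ | $\mathbf{4}$ |
| Position rankings | deterministic, polynomial time | $3$ | $5$ | $3$ | $\mathbf{37/11}$ |

*Table 1: Lower bounds (LB) and upper bounds (UB) on the distortion of line-up elections with arbitrarily many positions. New bounds are in bold.*

For single-winner elections, Anshelevich et al. (2018) proved the deterministic lower bound of $3$. Building on matching conditions of Munagala and Wang (2019) and Kempe (2020), Gkatzelis et al. (2020) attained this bound with their Ranking-Matching Lemma. Kizilkaya and Kempe (2022, 2023) gave the simple Plurality Veto rule and a constructive proof of this lemma, and related it to the veto core. The notion of domination that we use is due to these works. Randomized single-winner rules can beat $3$ (Charikar et al., 2024), and their optimal distortion is now known to lie between $2.11$ and $2.14$ (Charikar and Ramakrishnan, 2022; Shah, 2026; see also Cai et al., 2026).

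In some settings with several winners, it suffices to apply a single-winner rule repeatedly. This preserves the distortion for committees with additive costs (Goel et al., 2018), and repeated vetoes give distortion $3$ for rankings with known positional weights (Kizilkaya et al., 2026). In both settings, a voter ranks the candidates in the same way for all seats. Our example with distortion $4$ shows that repeating Plurality Veto is no longer optimal when the rankings depend on the position. Line-up elections also resemble ordinal metric matching, where the cost has no voter term and constant distortion is impossible (Anari et al., 2023).

Our existence proof rests on the colorful KKM theorem of Gale (1984), who used it to find equilibrium prices for indivisible goods. Related arguments are common in fair division (e.g., Su, 1999).

## 2 Model

Let $V$ be a set of $n\ge 1$ voters, $C$ a set of $m$ candidates, and $P$ a set of $\ell$ positions, where $1\le \ell\le m$. A *profile* $R$ contains a strict ranking $\succ_{v,p}$ of $C$ for every voter $v$ and position $p$. We write $c\succeq_{v,p}c'$ if $c\succ_{v,p}c'$ or $c=c'$. A *menu* is a non-empty set $X\subseteq C$, and $\mathrm{top}_{v,p}(X)$ is its best element according to $\succ_{v,p}$. The set of *lotteries*, i.e., probability distributions over $C$, is denoted by $\Delta(C)$.

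A *line-up* is an injective function $M\colon P\to C$. A candidate is *left out* by $M$ if it is not in $M(P)$.

### 2.1 Line-up Rules

A *rule* maps every profile to a line-up, and a *randomized rule* maps every profile to a distribution over line-ups.

We say that a candidate $z$ *dominates* a lottery $y$ at position $p$ if there is a random pair $(w,t)$ such that $w$ is uniform on $V$, $t$ has distribution $y$, and $z\succeq_{w,p}t$ with probability $1$. The variables $w$ and $t$ need not be independent. The next lemma is the Ranking-Matching Lemma for equal voter weights. We recall the proof of Kizilkaya and Kempe because we refer to its procedure later.

**Lemma 1** (Gkatzelis et al., 2020; Kizilkaya and Kempe, 2022). *For every position $p$ and lottery $y$, some candidate $z$ with $y(z)>0$ dominates $y$ at $p$.*

*Proof.* Give each candidate $c$ the mass $y(c)$. In a fixed order, each voter $w$ removes a total mass of $\frac1n$, always taking it from her worst candidate under $\succ_{w,p}$ who still has positive mass. Let $z$ be the last candidate whose mass reaches zero. Since $z$ has positive mass until the end, every voter $w$ removes mass only from candidates $t$ with $z\succeq_{w,p}t$. The masses removed by each voter from each candidate form the required joint distribution. ∎

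We call this candidate $z$ the *veto winner* of $y$ at $p$.

A *menu lottery* $\lambda$ is a probability distribution over menus. For each position $p$, it induces the lottery
$$y^\lambda_p(c)=\Pr[\mathrm{top}_{v,p}(X)=c],$$
where the voter $v$ is uniform on $V$ and the menu $X\sim\lambda$ is independent of $v$. We can now define the three rules studied in this paper.

**Menu veto rules.** A menu lottery $\lambda$ *supports* a line-up $M$ if

- (S1) every menu $X$ with $\lambda(X)>0$ contains all candidates left out by $M$, and
- (S2) $M(p)$ dominates $y^\lambda_p$ at $p$ for every position $p$.

A *menu veto rule* is a rule that always returns a line-up supported by some menu lottery. The menu lottery only certifies the outcome, so these rules are deterministic. Their existence is shown in Proposition 1.

**Serial veto.** This rule visits the positions in a fixed order. At position $p$, let $\lambda_p$ put probability $1$ on the set of candidates who have not been assigned yet. The rule assigns to $p$ the veto winner of $y_p^{\lambda_p}$ at $p$. This is the iterative election of Jerrett et al. (2025) with Plurality Veto as the single-winner rule.

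**Serial dictatorship.** This rule receives a different input, namely one ranking $\succ_p$ of $C$ for every position $p$. It visits the positions in a fixed order and gives each its best unassigned candidate.

### 2.2 Metric Distortion

A *metric* is a symmetric function $d\colon (V\cup C\cup P)^2\to\mathbb R_{\ge0}$ that vanishes on the diagonal and satisfies the triangle inequality. As usual, distinct points may have distance $0$. A metric is *consistent* with a profile if
$$c\succ_{v,p}c'\quad\Longrightarrow\quad d(v,c)+d(c,p)\le d(v,c')+d(c',p).$$
For position rankings, consistency instead means that $c\succ_p c'$ implies $d(c,p)\le d(c',p)$.

For every point $x$, let $D(x)=\frac1n\sum_{v\in V}d(v,x)$. The *social cost* of candidate $c$ in position $p$ is $sc(c,p)=D(c)+d(c,p)$. For a line-up $M$ and a set $Q\subseteq P$, we let $sc_Q(M)=\sum_{p\in Q}sc(M(p),p)$ and $sc(M)=sc_P(M)$. This is the objective of Jerrett et al. divided by $n$.

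The *distortion* $\mathit{dist}(f)$ of a rule $f$ is the least $\rho\in[1,\infty]$ such that $sc(f(R))\le\rho\cdot sc(O)$ for all profiles $R$, all consistent metrics, and all line-ups $O$. For randomized rules, we use the expected social cost. We write $\mathit{dist}_\ell(f)$ if only elections with $\ell$ positions are considered.

Averaging the triangle inequality over the voters gives $d(x,x')\le D(x)+D(x')$ and $D(x)\le D(x')+d(x,x')$ for all points $x,x'$. In particular,
$$D(p)\le sc(c,p)\le 2D(c)+D(p)\qquad\text{for all }c\in C,\ p\in P. \tag{1}$$

## 3 Analysis of Menu Veto Rules

In this section, we prove that the optimal distortion of line-up elections is $3$. We first show that menu veto rules exist, then bound the cost of a dominating candidate, and finally combine these bounds along alternating paths.

For the first step, call a family $(F_c)_{c\in C}$ of closed subsets of $\Delta(C)$ a *cover* if every $s\in\Delta(C)$ belongs to $F_c$ for some $c$ with $s(c)>0$. We use the following result of Gale (1984); see also McGinnis and Zerbib (2024, Theorem 2.3).

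**Colorful KKM Theorem.** *Let $I$ be a set of size $m$ and let $(F^i_c)_{c\in C}$ be a cover for every $i\in I$. Then there are a bijection $\pi\colon I\to C$ and a point $s\in\Delta(C)$ such that $s\in F^i_{\pi(i)}$ for all $i\in I$.*

**Proposition 1.** *For every profile, some line-up is supported by a menu lottery.*

*Proof.* For $s\in\Delta(C)$, let $\|s\|=\max_c s(c)>0$. We define the menu lottery $\lambda_s$ by drawing $\theta$ uniformly from $(0,1]$ and returning $\{c\in C\colon s(c)\ge\theta\|s\|\}$. Every such menu contains all candidates with $s(c)=\|s\|$ and no candidate with $s(c)=0$. Explicitly,
$$\lambda_s(X)=\frac{1}{\|s\|}\max\Big\{0,\ \min_{c\in X}s(c)-\max_{c\notin X}s(c)\Big\},$$
where a maximum over the empty set is $0$. Hence, $\lambda_s$ depends continuously on $s$, and so does $y_p^{\lambda_s}$ for every $p$.

For each position $p$ and candidate $c$, let
$$F^p_c=\{s\in\Delta(C)\colon c\text{ dominates }y_p^{\lambda_s}\text{ at }p\}.$$
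The distributions on $V\times C$ that have a uniform first marginal and charge only pairs $(w,t)$ with $c\succeq_{w,p}t$ form a compact set. The lotteries dominated by $c$ at $p$ are their second marginals, so they form a compact set as well. By continuity, $F^p_c$ is closed.

By Lemma 1, every $s$ lies in $F^p_c$ for some $c$ with $y_p^{\lambda_s}(c)>0$. This candidate appears on a menu of positive probability, so $s(c)>0$. Thus, $(F^p_c)_{c\in C}$ is a cover.

Next, we extend $P$ to a set $I$ of size $m$ by adding $m-\ell$ dummy positions. For each dummy position $i$, let $F^i_c=\{s\in\Delta(C)\colon s(c)=\|s\|\}$. These sets also form a cover.

Let $\pi$ and $s$ be given by the Colorful KKM Theorem, and let $M$ be the restriction of $\pi$ to $P$. Condition (S2) holds for $M$ and $\lambda_s$ because $s\in F^p_{M(p)}$ for all $p\in P$. Every candidate $c$ left out by $M$ is assigned to a dummy position, so $s(c)=\|s\|$. Therefore, $c$ is on every menu of positive probability, and (S1) holds. ∎

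We now fix a profile and a consistent metric. For a menu lottery $\lambda$, let
$$\alpha(\lambda)=\mathbb E\Big[\min_{c\in X}d(v,c)\Big]$$
be the expected distance from a uniform voter $v$ to an independent menu $X\sim\lambda$. The rule cannot observe this number. What matters is that it does not depend on a position and that it appears with opposite signs in the first two claims below. Claim (3) is the usual guarantee of Plurality Veto and is only needed in Section 4. A bound with a free point $x$ is also used by Kizilkaya et al. (2026).

**Proposition 2.** *Let $\lambda$ be a menu lottery and suppose that $z$ dominates $y_p^\lambda$ at $p$. Let $x$ be any point, and let $o$ be any candidate who is on all menus of positive probability. Then:*

1. $sc(z,p)\le 3\,sc(o,p)-2\alpha(\lambda)$.
2. $sc(z,p)\le D(p)+2D(x)+2\alpha(\lambda)$.
3. $sc(z,p)\le sc(o,p)+2D(x)$.

*Proof.* Draw a uniform voter $v$ and an independent menu $X\sim\lambda$, and let $t=\mathrm{top}_{v,p}(X)$. Then $t$ has distribution $y^\lambda_p$. Given $t$, draw a voter $w$ from the conditional distribution specified by the domination property. Thus, $w$ is uniform and $z\succeq_{w,p}t$ almost surely. By consistency,
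$$sc(z,p)=\mathbb E[d(w,z)+d(z,p)]\le\mathbb E[d(w,t)+d(t,p)]. \tag{2}$$
Moreover, the choice of $t$ ensures that
$$d(v,t)+d(t,p)\le d(v,c)+d(c,p)\qquad\text{for all }c\in X. \tag{3}$$

**Claim (1):** We insert $d(w,t)\le d(w,p)+d(p,t)$ into (2) and obtain
$$sc(z,p)\le D(p)+2\,\mathbb E[d(t,p)].$$
Taking expectations in (3) with $c=o$ gives $\mathbb E[d(t,p)]\le sc(o,p)-\mathbb E[d(v,t)]$. Since $t\in X$, we have $\mathbb E[d(v,t)]\ge\alpha(\lambda)$. Finally, $D(p)\le sc(o,p)$ by (1). Together, these inequalities prove the claim.

**Claim (2):** We instead insert $d(w,t)\le d(w,x)+d(x,v)+d(v,t)$ into (2). As both $v$ and $w$ are uniform, this yields
$$sc(z,p)\le 2D(x)+\mathbb E[d(v,t)+d(t,p)]. \tag{4}$$
Let $c^*$ be a candidate in $X$ who is closest to $v$. By (3) and the triangle inequality,
$$d(v,t)+d(t,p)\le d(v,c^*)+d(c^*,p)\le 2d(v,c^*)+d(v,p).$$
The right-hand side has expectation $2\alpha(\lambda)+D(p)$, so the claim follows from (4).

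**Claim (3):** This follows from (4) by applying (3) with $c=o$. ∎

To compare two line-ups $M$ and $O$, we draw an arc from position $p$ to position $q$ whenever $M(p)=O(q)$. Since both line-ups are injective, every position has at most one incoming and one outgoing arc. The positions therefore split into directed cycles, which include loops, and maximal directed paths, which include isolated positions. If $(p_1,\dots,p_k)$ is such a path and $o_i=O(p_i)$, then $M(p_i)=o_{i+1}$ for all $i<k$. Moreover, $o_1$ is left out by $M$ because $p_1$ has no incoming arc.

The next lemma shows that only the two ends of a path need attention. Its first claim is the argument that Jerrett et al. (2025) use for $m=\ell$.

**Lemma 2.** *The following holds for all line-ups $M$ and $O$.*

1. *If $Q$ is a cycle, then $sc_Q(M)\le 3\,sc_Q(O)$.*
2. *If $Q=(p_1,\dots,p_k)$ is a path with $k\ge2$, then*
$$sc_Q(M)\le sc(M(p_1),p_1)+\Big(sc(M(p_k),p_k)-D(p_k)-2D(o_2)\Big)+3\sum_{i=2}^k sc(o_i,p_i).$$

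*Proof.* By (1), we have $2D(O(p))+D(p)\le 3\,sc(O(p),p)$ for every position $p$. On a cycle, $M$ and $O$ use the same candidates. Hence, (1) gives
$$sc_Q(M)\le\sum_{p\in Q}\big(2D(M(p))+D(p)\big)=\sum_{p\in Q}\big(2D(O(p))+D(p)\big)\le3\,sc_Q(O).$$
On a path, we apply (1) to the inner positions only:
$$\sum_{i=2}^{k-1}sc(M(p_i),p_i)\le\sum_{i=2}^{k-1}\big(2D(o_{i+1})+D(p_i)\big)=\sum_{i=2}^{k}\big(2D(o_i)+D(p_i)\big)-2D(o_2)-D(p_k).$$
The last sum is at most $3\sum_{i=2}^k sc(o_i,p_i)$. Adding the costs of $p_1$ and $p_k$ proves Claim (2). ∎

We are ready to prove our main result.

**Theorem 1.** *The following statements hold.*

1. *Every menu veto rule $f$ satisfies $\mathit{dist}(f)\le3$.*
2. *For every $\ell\ge2$, every deterministic rule $f$ satisfies $\mathit{dist}_\ell(f)\ge3$, and every randomized rule $f$ satisfies $\mathit{dist}_\ell(f)\ge3-\frac2\ell$. This holds for all $n\ge1$ and $m\ge\ell$, and even on the real line.*

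*Consequently, the optimal distortion of line-up elections is $3$ for both deterministic and randomized rules.*

*Proof.* **Claim (1):** Let $\lambda$ support $M$, fix a consistent metric, and let $O$ be any line-up. It suffices to show that $sc_Q(M)\le3\,sc_Q(O)$ for every cycle and path $Q$. Cycles are covered by Lemma 2, so let $Q=(p_1,\dots,p_k)$ be a path.

The candidate $o_1$ is left out by $M$, so it is on all menus of positive probability by (S1). By (S2) and Claim (1) of Proposition 2,
$$sc(M(p_1),p_1)\le3\,sc(o_1,p_1)-2\alpha(\lambda).$$
If $k=1$, we are done because $\alpha(\lambda)\ge0$. If $k\ge2$, then (S2) and Claim (2) of Proposition 2, applied at $p_k$ with $x=o_2$, give
$$sc(M(p_k),p_k)-D(p_k)-2D(o_2)\le2\alpha(\lambda).$$
When we insert both bounds into Lemma 2, the terms $2\alpha(\lambda)$ cancel, and we obtain $sc_Q(M)\le 3\sum_{i=1}^k sc(o_i,p_i)=3\,sc_Q(O)$.

**Claim (2):** Fix a set $Z$ of $\ell-1$ candidates and a ranking that places $Z$ above $C\setminus Z$. Let $R$ be the profile in which every voter reports this ranking for every position.

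For each position $q$, we define a metric $d_q$ on the real line. The position $q$ and all candidates in $C\setminus Z$ are located at $1$. All other positions, all candidates in $Z$, and all voters are located at $0$. In position $q$, every candidate costs $1$ for every voter. In each other position, the candidates in $Z$ cost $0$ and the remaining ones cost $2$. Hence, $d_q$ is consistent with $R$. Assigning $Z$ to $P\setminus\{q\}$ gives a line-up of social cost $1$, and every line-up costs at least $1$.

Since $|Z|<\ell$, every line-up $M$ has a position that holds a candidate outside $Z$. Let $g(M)$ be the first such position. If $g(M)\ne q$, then $sc(M)\ge3$ under $d_q$. For a deterministic rule $f$, we choose any $q\neq g(f(R))$ and obtain the bound $3$. For a randomized rule, there is a position $q$ with $\Pr_{M\sim f(R)}[g(M)=q]\le\frac1\ell$. The expected social cost under $d_q$ is then at least $1+2(1-\frac1\ell)=3-\frac2\ell$. ∎

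**Remark 1.** Proposition 1 needs random menus. Suppose there are two candidates $a$ and $b$, two positions, and three voters. For both positions, two voters prefer $a$ and one prefers $b$. Then $a$ dominates a lottery $y$ if and only if $y(a)\ge\frac13$, and $b$ dominates $y$ if and only if $y(a)\le\frac13$. The menus $\{a\}$, $\{b\}$, and $\{a,b\}$ induce $y(a)=1$, $0$, and $\frac23$, respectively, so no single menu supports a line-up. The uniform distribution over $\{b\}$ and $\{a,b\}$ supports both line-ups.

**Remark 2.** Whether a given line-up $M$ is supported can be decided by a linear program. Its variables are the probabilities of the at most $2^\ell$ menus allowed by (S1) and, for each position, the joint distribution required by (S2). The constraints are linear because $y_p^\lambda$ is linear in $\lambda$. By trying all line-ups, we can compute a menu veto rule in time $m^\ell\,2^{O(\ell)}\,\mathrm{poly}(n,m)$. This is polynomial for every fixed $\ell$, but we do not know a polynomial-time algorithm when $\ell$ is part of the input.

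**Remark 3.** Jerrett et al. also allow a position to be a set of points, whose distance to a voter or candidate is the average over the set. Claim (1) of Theorem 1 extends to this model. Each triangle inequality in its proof involves at most one position and thus remains true after averaging.

## 4 Analysis of Serial Rules

We next turn to the two serial rules of Section 2.1, which run in polynomial time for all $\ell$. Serial veto uses a different menu for every position, so the cancellation in Theorem 1 is no longer available. We show that this increases the distortion by exactly $1$.

**Theorem 2.** *Serial veto has distortion $4$.*

*Proof.* **Upper bound:** Let $M$ be the outcome of serial veto, fix a consistent metric, and let $O$ be any line-up. By Lemma 2, it suffices to show that $sc_Q(M)\le4\,sc_Q(O)$ for every path $Q=(p_1,\dots,p_k)$. For each position $p$, the candidate $M(p)$ dominates $y_p^{\lambda_p}$ at $p$. Since $o_1$ is never assigned, it is on the menu of every position.

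Let $x$ be a candidate among $o_1,\dots,o_k$ who minimizes $D$. Claim (3) of Proposition 2 shows that
$$sc(M(p_1),p_1)\le sc(o_1,p_1)+2D(x).$$
If $k=1$, the right-hand side is at most $3\,sc(o_1,p_1)$. If $k\ge2$, we note that $\alpha(\lambda_{p_k})\le D(o_1)$. Claim (2) of Proposition 2, applied with the point $o_2$, thus gives
$$sc(M(p_k),p_k)-D(p_k)-2D(o_2)\le2D(o_1)\le 2\,sc(o_1,p_1).$$
Lemma 2 now implies that $sc_Q(M)\le3\,sc_Q(O)+2D(x)$. This proves the upper bound because $2D(x)\le D(o_1)+D(o_2)\le sc_Q(O)$.

**Lower bound:** Consider two voters $u,w$, three candidates $a,b,c$, and two positions $p_1,p_2$ on the real line. We place $w$, $a$, and $p_1$ at $0$, we place $u$, $b$, and $p_2$ at $2$, and we place $c$ at $4$. The following rankings are consistent with this metric.

| | $p_1$ | $p_2$ |
|---|---|---|
| $u$ | $b\succ a\succ c$ | $b\succ c\succ a$ |
| $w$ | $a\succ b\succ c$ | $a\succ b\succ c$ |

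We choose the names so that the rule visits $p_1$ first and $u$ vetoes first. At $p_1$, the candidates $a$ and $b$ each have mass $\frac12$. Voter $u$ removes the mass of $a$, so $b$ wins. At $p_2$, the candidates $a$ and $c$ each have mass $\frac12$. Voter $u$ again removes the mass of $a$, so $c$ wins. The resulting social cost is $3+5=8$, whereas assigning $a$ to $p_1$ and $b$ to $p_2$ costs $1+1=2$. ∎

Comparing line-ups along paths also gives a tight bound when only the rankings of the positions are known.

**Theorem 3.** *Serial dictatorship has distortion $\frac{37}{11}$.*

*Proof sketch.* The first candidate $o_1$ of a path is never assigned, so every position receives a candidate who is at least as close to it as $o_1$. This gives a ratio of at most $3$ on paths with up to three positions. On longer paths, the excess over $3\,sc_Q(O)$ can be charged to the first two and the last two positions, and it is at most $\frac4{11}sc_Q(O)$. An instance with four positions on a line attains this bound. The complete proof is in Appendix A. ∎

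## 5 Conclusion

We have determined the optimal metric distortion of line-up elections with voter rankings. Menu veto rules achieve distortion $3$, so the competition between positions for a shared pool of candidates causes no loss beyond the deterministic single-winner bound. Randomized rules cannot improve on this constant when the number of positions is unbounded. We have also shown that two simple serial rules have distortion exactly $4$ and $\frac{37}{11}$.

Two questions remain open. The first is whether distortion $3$ can be achieved in polynomial time for an unbounded number of positions. The second is the optimal distortion with position rankings, which we have only narrowed to the interval $[3,\frac{37}{11}]$.

## References

- N. Anari, M. Charikar, and P. Ramakrishnan. Distortion in metric matching problems with ordinal preferences. In *Proc. EC*, 2023.
- E. Anshelevich, O. Bhardwaj, E. Elkind, J. Postl, and P. Skowron. Approximating optimal social choice under metric preferences. *Artificial Intelligence*, 264:27–51, 2018.
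- N. Boehmer, R. Bredereck, P. Faliszewski, A. Kaczmarczyk, and R. Niedermeier. Line-up elections: Parallel voting with shared candidate pool. In *Proc. SAGT*, 2020.
- Z. Cai, F. Frank, J. Hastings, P. Ramakrishnan, K. Wang, and Q. Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.
- M. Charikar and P. Ramakrishnan. Metric distortion bounds for randomized social choice. In *Proc. SODA*, 2022.
- M. Charikar, P. Ramakrishnan, K. Wang, and H. Wu. Breaking the metric voting distortion barrier. *Journal of the ACM*, 71(6), 2024.
- D. Gale. Equilibrium in a discrete exchange economy with money. *International Journal of Game Theory*, 13(1):61–64, 1984.
- V. Gkatzelis, D. Halpern, and N. Shah. Resolving the optimal metric distortion conjecture. In *Proc. FOCS*, 2020.
- A. Goel, R. Hulett, and A. K. Krishnaswamy. Relating metric distortion and fairness of social choice rules. In *Proc. NetEcon*, 2018.
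- C. Jerrett, Y. Han, and E. Anshelevich. Metric distortion of line-up elections: The right person for the right job. In *Proc. AAAI*, 2025. Full version: arXiv:2405.04020.
- D. Kempe. An analysis framework for metric voting based on LP duality. In *Proc. AAAI*, 2020.
- F. E. Kizilkaya, A. Aggarwal, and E. Micha. Metric distortion of social welfare functions. arXiv:2608.21790, 2026.
- F. E. Kizilkaya and D. Kempe. Plurality Veto: A simple voting rule achieving optimal metric distortion. In *Proc. IJCAI*, 2022.
- F. E. Kizilkaya and D. Kempe. Generalized veto core and a practical voting rule with optimal metric distortion. In *Proc. EC*, 2023.
- D. McGinnis and S. Zerbib. Using the KKM theorem. arXiv:2408.03921, 2024.
- K. Munagala and K. Wang. Improved metric distortion for deterministic social choice rules. In *Proc. EC*, 2019.
- N. Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.
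- F. E. Su. Rental harmony: Sperner's lemma in fair division. *American Mathematical Monthly*, 106(10):930–942, 1999.

## A Proof of Theorem 3

**Upper bound:** Let $M$ be the outcome of serial dictatorship, fix a metric consistent with the position rankings, and let $O$ be any line-up. Cycles are covered by Lemma 2, which uses no rankings. We thus consider a path $Q=(p_1,\dots,p_k)$. For $i\le k$, let
$$x_i=D(o_i),\qquad \delta_i=d(o_i,p_i),\qquad b_i=x_i+\delta_i,\qquad r_i=d(M(p_i),p_i),$$
and let $x_{k+1}=D(M(p_k))$. Then
$$A:=sc_Q(M)=\sum_{i=1}^k(x_{i+1}+r_i)\qquad\text{and}\qquad B:=sc_Q(O)=\sum_{i=1}^kb_i.$$
We will show that $A\le\frac{37}{11}B$.

Since $o_1$ is never assigned, we have $r_i\le d(o_1,p_i)$ for all $i$. Moreover, $D(p_i)\le b_i$ by (1). The triangle inequalities of Section 2.2 therefore give
$$r_1\le\delta_1,\qquad r_i\le b_i+\min\{x_1,x_{i+1}\},\qquad x_{i+1}\le b_i+r_i. \tag{5}$$
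If $k\ge2$, then $d(o_1,o_2)\le\delta_1+r_1\le2\delta_1$, and hence
$$x_1\le x_2+2\delta_1,\qquad r_2\le d(o_1,p_2)\le 2\delta_1+\delta_2. \tag{6}$$

*Case 1: $k\le2$.* If $k=1$, then $A=x_2+r_1\le b_1+2\delta_1\le3B$ by (5). If $k=2$, then $A\le x_2+\delta_1+b_2+2r_2$ by (5). We bound one copy of $r_2$ by (5) and the other by (6), which yields
$$A\le x_2+\delta_1+b_2+(b_2+x_1)+(2\delta_1+\delta_2)=x_1+3\delta_1+3b_2\le3B.$$

*Case 2: $k\ge3$.* Let $g_i=\max\{x_i-x_1,0\}$, so that $\min\{x_1,x_i\}=x_i-g_i$. We apply (5) separately to the first position, the positions $p_2,\dots,p_{k-2}$, the position $p_{k-1}$, and the last position:
$$A\le(x_2+\delta_1)+\sum_{i=2}^{k-2}(b_i+2x_{i+1}-g_{i+1})+(x_k+b_{k-1}+x_1)+(3b_k+2x_1).$$
For the excess $E=A-3B$, this means that
$$E\le x_k-x_2-2\delta_1-2\sum_{i=2}^{k-1}\delta_i-\sum_{i=3}^{k-1}g_i. \tag{7}$$
If $k=3$, then (5) and (6) give $x_3\le b_2+r_2\le x_2+2\delta_1+2\delta_2$, so $E\le0$.

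Now let $k\ge4$ and write $g=g_{k-1}$. By (6) and (7),
$$E\le x_k-x_1-2\delta_{k-1}-g.$$
This has two consequences. Firstly, $x_k\ge E+x_1+g$. Secondly, $E\le2x_{k-1}-g$, because $x_k\le b_{k-1}+r_{k-1}\le2b_{k-1}+x_1$ by (5).

The indices $1$, $2$, $k-1$, and $k$ are distinct. Furthermore, $\delta_1+x_2\ge\frac12x_1$ by (6), and $x_1\ge x_{k-1}-g$ by the definition of $g$. We conclude that
$$\begin{aligned}
B&\ge x_1+\delta_1+x_2+x_{k-1}+x_k\\
&\ge\tfrac52x_1+x_{k-1}+g+E\\
&\ge\tfrac72x_{k-1}-\tfrac32g+E\\
&\ge\tfrac74(2x_{k-1}-g)+E\ \ge\ \tfrac{11}4E.
\end{aligned}$$
Hence, $A=3B+E\le\frac{37}{11}B$.

**Lower bound:** On the real line, we place one voter at $0$, the candidates $c_1,\dots,c_5$ at $-2,0,2,6,14$, and the positions $p_1,\dots,p_4$ at $-1,0,2,6$. The rule visits the positions in this order. Each position ranks the candidates by distance and breaks ties against $c_1$.

When $p_i$ is visited, its closest unassigned candidates are $c_1$ and $c_{i+1}$, so it receives $c_{i+1}$. The resulting social cost is $1+4+10+22=37$. Assigning $c_i$ to $p_i$ for all $i\le4$ costs $3+0+2+6=11$. ∎
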